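\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\round}{round}

\begin{document}
\title{Quasi-stability and stability for low-degree\\ Boolean functions on $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Kindler--Safra theorem for the symmetric group. For every fixed $t$, the squared distance of a Boolean function on $S_n$ from the functions of degree at most $t$ equals, up to constant factors, the least probability with which it differs from a sparse integer polynomial of degree at most $t$. No assumption is made on the expectation. We deduce a quasi-stability theorem for unions of $t$-cosets with optimal error, and an approximation by decision trees of bounded depth with the optimal exponent. We also show that a Boolean function close to degree $t$ is close to a \emph{Boolean} function of degree at most $t$. For $t\ge2$ this last dependence is not linear, which disproves a conjecture of Filmus, and for $t\ge3$ it is not even polynomial.
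\end{abstract}

\section{Introduction}
Spectral arguments in extremal combinatorics usually give more than a bound. They show that the characteristic function of a nearly extremal family is close to a space of functions of low degree. To extract structure from this, one needs to know which Boolean functions are close to that space. On the discrete cube, the answer was found by Friedgut, Kalai and Naor \cite{FKN} in degree one, and by Kindler and Safra \cite{KS} in every fixed degree. This paper concerns the same problem on $S_n$.

We identify $\pi\in S_n$ with its set of \emph{cells} $(i,\pi(i))$ in the $n\times n$ grid. A \emph{line} is a row or a column, and a \emph{matching} is a set of cells no two of which share a line. For a matching $M$, let $T_M=\{\pi: M\subset\pi\}$, and let $x_M$ be the characteristic function of $T_M$. If $|M|=t$, then $T_M$ is a \emph{$t$-coset}. Let $U_t$ be the span of the $x_M$ with $|M|\le t$, and let $f_t$ be the orthogonal projection of $f$ onto $U_t$. Ellis, Friedgut and Pilpel \cite{EFP} showed that $U_t$ consists of the functions with Fourier transform supported on partitions whose first part is at least $n-t$. They also showed that the Boolean functions in $U_1$ are the \emph{dictatorships} $\sum_{\xi\in D}x_\xi$, where $D$ is a subset of a line. We call two functions \emph{$\delta$-close} if they differ with probability at most $\delta$.

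Ellis, Filmus and Friedgut \cite{EFF1} proved that if $f$ is Boolean, $\E[f]=c/n\le1/2$ and $\E[(f-f_1)^2]\le\epsilon c/n$, then $f$ is $O(c^2(\epsilon^{1/2}+1/n)/n)$-close to a union of $\round(c)$ 1-cosets. They called this `quasi-stability', because the cosets need not be disjoint. They treated balanced functions in \cite{EFF2}, and Filmus \cite{F} then obtained the optimal, linear, error for all expectations. Thus degree one is well understood.

Much less is known for $t\ge2$. Dafni, Filmus, Lifshitz, Lindzey and Vinyals \cite{DFLLV} showed that Boolean functions lying exactly in $U_t$ are decision trees of bounded depth. For functions near $U_t$, the best structure theorem we know of is that of \cite{EFF3}, which is informative only when $\E[f]=o(n^{1/2-t})$. Our main theorem covers every degree and every expectation.

\begin{definition}
An \emph{integer polynomial} is a formal sum $g=\sum_M a_Mx_M$ over matchings, with $a_M\in\mathbb{Z}$. Its \emph{monomials} are the $M$ with $a_M\neq0$, its \emph{degree} is the largest size of a monomial, and its \emph{weight} is $\wt(g)=\sum_M|a_M|n^{-|M|}$. It is \emph{$K$-sparse} if
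\[\sum_{M\supset S}|a_M|\,n^{-|M\setminus S|}\le K\qquad\text{for every matching }S.\]
\end{definition}

So a sparse polynomial has bounded coefficients, and a random permutation contains boundedly many of its monomials on average, even after a few of its values are prescribed. This is the analogue of the sparse juntas of Dinur, Filmus and Harsha \cite{DFH} on the biased cube.

\begin{theorem}\label{thm:main}
For each $t\in\mathbb{N}$ there exist $C$ and $n_0$ such that the following holds for $n\ge n_0$. For every $f\colon S_n\to\{0,1\}$ there is a $C$-sparse integer polynomial $g$, of degree at most $t$ and weight at most $C\,\E[f]$, such that
\[\Pr[f\ne g]\le\E[(f-g)^2]\le C\,\E[(f-f_t)^2].\]
Conversely, every $K$-sparse integer polynomial $g$ of degree at most $t$ satisfies
\[\E[(f-f_t)^2]\le\E[(f-g)^2]\le C'\Pr[f\neq g],\]
where $C'$ depends only on $t$ and $K$.
\end{theorem}

Our first application is to small families. Write $(n)_t=n(n-1)\cdots(n-t+1)$, and let $\round(c)$ be the integer nearest to $c$.

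\begin{theorem}\label{thm:cosets}
For each $t\in\mathbb{N}$ there exist $C$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\cA\subset S_n$ have size $c(n-t)!$, where $c\le n/2$, and let $f=\mathbf{1}_\cA$. If $\E[(f-f_t)^2]\le\epsilon c/(n)_t$, then some union $\cC$ of $\round(c)$ $t$-cosets satisfies
\[|\cA\triangle\cC|\le C\epsilon|\cA|.\]
Moreover, $|c-\round(c)|\le C\epsilon c$.
\end{theorem}

In place of $\epsilon$, the bound in \cite{EFF1} (for $t=1$) has $c(\epsilon^{1/2}+1/n)$, and the bound in \cite{EFF3} has $\epsilon^{1/2}+c/\sqrt n$. The case $t=1$ follows from \cite{F}. Linear dependence on $\epsilon$ is best possible, as one sees by deleting part of a coset, and the range of $c$ is best possible up to a constant factor (Remark \ref{rem:range}).

Our second application concerns \emph{decision trees}. Such a tree adaptively queries lines, and each answer is the cell of $\pi$ in the queried line. A tree of depth $t$ computes a function in $U_t$. Let $m(t)$ be the least $m\ge1$ for which no real polynomial $\phi$ of degree at most $t$ has $\phi(0)\ne\phi(1)$ and $\phi(0),\dots,\phi(m)\in\{0,1\}$. Then $t<m(t)\le2t$, with $m(1)=2$ and $m(2)=4$. This parameter was introduced in \cite{DFH}, where it governs approximation by constants on the biased cube.

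\begin{theorem}\label{thm:tree}
If $f\colon S_n\to\{0,1\}$ and $\E[(f-f_t)^2]\le\epsilon$, then $f$ is $O_t(\epsilon^{1/m(t)})$-close to a Boolean decision tree of depth $O_t(1)$. The exponent $1/m(t)$ cannot be increased.
\end{theorem}

Finally, we ask whether genuine stability holds, that is, whether $f$ is close to a Boolean function lying \emph{in} $U_t$. Filmus \cite[Conjecture 1.8]{F} conjectured that if $1/3\le\E[f]\le2/3$ and $\E[(f-f_t)^2]\le\epsilon$, then $f$ is $O_t(\epsilon)$-close to such a function. We show that this is true qualitatively and false quantitatively.

\begin{theorem}\label{thm:genuine}
\begin{enumerate}
\item[(a)] For all $t\in\mathbb{N}$ and $\delta>0$ there is $\epsilon>0$ such that, for every $n$, every $f\colon S_n\to\{0,1\}$ with $\E[(f-f_t)^2]\le\epsilon$ is $\delta$-close to a Boolean function in $U_t$.
\item[(b)] For $t\ge2$ and all small $\epsilon>0$, there are $n$ and $f\colon S_n\to\{0,1\}$, with $1/3\le\E[f]\le2/3$ and $\E[(f-f_t)^2]\le\epsilon$, such that every Boolean $f'\in U_t$ satisfies
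\[\Pr[f\ne f']\ge\begin{cases}\Omega(\epsilon^{1/2})&\text{if }t=2,\\ \exp\big(-O_t(\sqrt{\log(1/\epsilon)})\big)&\text{if }t\ge3.\end{cases}\]
\end{enumerate}
\end{theorem}

By contrast, the dependence is linear on the uniform cube \cite{KS} and polynomial on the biased cube \cite{DFH}.

Section 2 contains notation and the results we quote. We prove Theorem \ref{thm:main} in Section 3, deduce the other three theorems in Section 4, and list some open problems in Section 5.

\section{Notation and Background}
Probabilities and norms refer to uniform probability measures, and $\dist$ is Euclidean distance. We write $\tn{x}$ for the distance from $x\in\mathbb{R}$ to $\mathbb{Z}$, and put $U_{-1}=\{0\}$. Degrees are always bounded by constants, and \emph{sparse} means $O(1)$-sparse. In each statement, the constants implied in the conclusion depend only on the degrees and on the constants in the hypotheses, and $n$ is assumed to be large in terms of these.

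\subsection{Sparse polynomials}
Different polynomials may define the same function, since $\sum_{\xi\in\ell}x_\xi=1$ for each line $\ell$. To \emph{restrict} a polynomial to $T_S\cong S_{n-|S|}$, we set the variables of $S$ to $1$ and the other variables in the lines of $S$ to $0$.

\begin{lemma}\label{lem:sparse}
Let $g=\sum a_Mx_M$ be a sparse integer polynomial, and let $S$ be a matching of size $O(1)$.
\begin{enumerate}
\item[(i)] $\sum_M|a_M|n^{-|M\setminus S|}=O(1)$, and the restriction of $g$ to $T_S$ is sparse.
\item[(ii)] Each fixed moment of $g$ on $T_S$ is $O(1)$.
\item[(iii)] $\Pr[g\ne0]\le\E|g|\le\E[g^2]=O(\wt(g))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), split the monomials according to $M\cap S$. For (ii) and (iii), expand the power of $g$, use $\Pr[T_M\mid T_S]=O(n^{-|M\setminus S|})$, and apply (i) to one factor at a time.
\end{proof}

When working in degree $k$, we call a function $h$ \emph{tame} if $\E[h^2\mid T_S]=O(1)$ whenever $|S|\le2k$. Boolean functions, sparse polynomials, and sums and products of boundedly many of these are tame.

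\subsection{Random cubes}
We use the cubes introduced by Filmus \cite{F}. Let $\nu=\lfloor n/2\rfloor$. Choose a uniform $\pi\in S_n$ and, independently, a uniform sequence of disjoint transpositions $\tau_s=(i_s\ i'_s)$, $s\in[\nu]$. For $B\subset[\nu]$ put $\tau_B=\prod_{s\in B}\tau_s$. A function $h$ on $S_n$ gives a function $h^\square(B)=h(\pi\tau_B)$ on $\{0,1\}^\nu$. Each point $\pi\tau_B$ is uniform, so $\E\|h^\square\|^2=\|h\|^2$. Each variable $x_\xi$ depends on at most one coordinate of the cube, so $h^\square$ has degree at most $k$ if $h\in U_k$. We write $\hat h(B)$ for the Fourier--Walsh coefficients of $h^\square$, and
\[W_k(h)=\sum_{|B|=k}\hat h(B)^2.\]
Both are random variables.

\subsection{Results we quote}
The first is the Kindler--Safra theorem \cite{KS}, in the form given in \cite{KK,DFH}.

\begin{theorem}\label{thm:KS}
A Boolean function on $\{0,1\}^\nu$ with Fourier weight $\epsilon$ above level $t$ is $O_t(\epsilon)$-close to a Boolean function of degree at most $t$.
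\end{theorem}

The next is immediate from \cite[Theorem 1.5]{F}, if constants are counted as dictatorships. We use it only for Theorem \ref{thm:cosets}.

\begin{theorem}\label{thm:F}
A Boolean function $f$ on $S_n$ with $\E[(f-f_1)^2]\le\epsilon$ is $O(\sqrt\epsilon)$-close to a dictatorship.
\end{theorem}

The last is used only for Theorem \ref{thm:genuine}(a). It is due to Austin and Tao \cite{AT}, extending work of R\"odl and Schacht \cite{RSch}. A \emph{coloured hypergraph} of order $k$ assigns to each $j$-tuple of distinct vertices, for $0\le j\le k$, a colour from a fixed finite palette. A property is \emph{hereditary} if it is preserved by isomorphisms and by restriction to subsets of the vertices.

\begin{theorem}\label{thm:AT}
For each hereditary property and each $\delta>0$, there are $N$ and $\eta>0$ as follows. If a coloured hypergraph has at least $N$ vertices, and all but an $\eta$-proportion of its $N$-vertex restrictions have the property, then there is a hypergraph with the property that differs from it on at most a $\delta$-proportion of the $k$-sets of vertices.
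\end{theorem}

\section{The quasi-stability theorem}
In this section we prove Theorem \ref{thm:main}. We begin by describing the plan.

\begin{proof}[Proof overview]
We build $g$ one degree at a time, from the top down. One would like to round the coefficients of $f_t$, but they are not uniquely defined. What is well defined is a family of alternating sums of the top coefficients, indexed by `boxes'. These sums are Fourier coefficients on random cubes, so Theorem \ref{thm:KS} shows that they are nearly integers. Also, few of them are large, because $f$ is bounded.

The main step, Lemma \ref{lem:round}, finds sparse integer coefficients with nearly the same alternating sums. We take the shortest error term in a suitable class, and show that wherever it is large, many alternating sums must be far from integers. This use of minimality and of heavy faces is in the spirit of arguments for cosystolic expansion \cite{KKL,EK}. We then subtract the resulting polynomial and repeat in the next degree. Each step loses only a constant factor.
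\end{proof}

\subsection{Tensors and boxes}
Fix $k\ge0$ and let $\Omega=[n]^{2k}$. Write a point of $\Omega$ as $p=(i_1,j_1,\dots,i_k,j_k)$, and call $(i_s,j_s)$ its $s$th \emph{slot}. Let $\Omega^*$ be the set of points whose slots form a matching $M(p)$ of size $k$. A \emph{tensor} is a function $a\colon\Omega\to\mathbb{R}$ that vanishes outside $\Omega^*$ and is invariant under permutations of the slots. It defines a polynomial $P_a=\sum_{|M|=k}a(M)x_M$. Let $\cD$ be the space of tensors that agree on $\Omega^*$ with a sum of functions, each of which ignores some coordinate. Summing $x_{M(p)}$ over one coordinate of $p$ deletes a cell from the monomial, so $P_u\in U_{k-1}$ for $u\in\cD$.

A \emph{box} is a pair $(p,p')\in\Omega^2$. It is \emph{proper} if its $2k$ slots form a matching of size $2k$. Given $p\in\Omega^*$, a random box is improper with probability $O(1/n)$. For $I\subset[2k]$, the \emph{corner} $p^I$ is obtained from $p$ by taking the coordinates in $I$ from $p'$. Put
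\[\Delta a(p,p')=\sum_{I\subset[2k]}(-1)^{|I|}a(p^I),\qquad \Gamma a(p)=\E_{p'}\big[\mathbf{1}_{\rm proper}\,\Delta a(p,p')\big].\]
If $u\in\cD$, then $\Delta u=0$ on proper boxes, so $\Gamma u=0$.

\begin{lemma}\label{lem:tensor}
\begin{enumerate}
\item[(i)] $\dist(P_a,U_{k-1})^2=O(n^k)\dist(a,\cD)^2$.
\item[(ii)] $\Gamma a\equiv a+Ra\pmod\cD$, where $R$ is a linear operator on tensors with $\|Ra\|_\infty=O(1/n)\|a\|_\infty$.
\item[(iii)] $\dist(a,\cD)\le2\dist(\Gamma a,\cD)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume $a\perp\cD$, so that $a$ sums to zero along each coordinate. We have
\[\E[P_a^2]=\sum_M\sum_{S\subset M}\frac{a(M)\,\Sigma(M,S)}{(n)_{2k-|S|}},\]
where $\Sigma(M,S)$ is the sum of $a(N)$ over all $N\supset S$ such that $N\setminus S$ avoids the lines of $M$. Write $\Sigma(M,S)$ as a sum over the coordinates of $N\setminus S$. The range of each coordinate may be replaced by its complement, at the cost of a sign. Hence $\Sigma(M,S)$ is the sum of $a(N)$ over the at most $k!$ matchings $N\supset S$ with the same rows and columns as $M$. By Cauchy--Schwarz, $\E[P_a^2]=O(n^{-k})\sum_Ma(M)^2=O(n^k)\|a\|^2$.

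(ii) For $p\in\Omega^*$, put $Ra(p)=-\E_{p'}[\mathbf{1}_{\rm improper}\Delta a(p,p')]$. The bound is clear. On $\Omega^*$ we have $\Gamma a-Ra=\E_{p'}\Delta a(\cdot,p')$, which is $a$ plus functions that each ignore a coordinate.

(iii) Each corner of a random box is uniform, so Cauchy--Schwarz gives $\|Ra\|^2=O(1/n)\|a\|^2$. We may assume $a\perp\cD$. Then $\|a\|\le\dist(\Gamma a,\cD)+\|Ra\|$ by (ii), and $\|Ra\|\le\|a\|/2$.
\end{proof}

Given a proper box, let $\tau_s$ be the transposition of the rows of the $s$th slots of $p$ and $p'$. For $h\colon S_n\to\mathbb{R}$, define
\[\partial h(p,p')=\E\Big[\sum_{B\subset[k]}(-1)^{|B|}h(\pi\tau_B)\ \Big|\ \pi\supset M(p)\cup M(p')\Big].\]
Put $\partial h=0$ on improper boxes, and let $\bar\partial h$ be the tensor $p\mapsto\E_{p'}\partial h(p,p')$. If $h\in P_a+U_{k-1}$, then the inner sum equals $\Delta a(p,p')$ for every such $\pi$. Indeed, a monomial contributes only if it has a cell in each of the $k$ blocks of size $2\times2$ on which the $\tau_s$ act.

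In a random cube, each $k$-set $B\subset[\nu]$ determines a uniform proper box, with slots $(i_s,\pi(i_s))$ and $(i'_s,\pi(i'_s))$ for $s\in B$. Given this box, $2^k\hat h(B)$ has mean $\partial h$. If $h\in U_k$, then $2^k\hat h(B)$ equals $\partial h$.

\begin{lemma}\label{lem:deriv}
For every $h$,
\[\|\bar\partial h\|^2\le\E[(\partial h)^2]=O(n^{-k})\,\E W_k(h)\le O(n^{-k})\|h\|^2.\]
If $h$ is tame, then given any $l$ slots of $p$ and the same slots of $p'$, the conditional mean of $(\partial h)^2$ is $O(n^{l-k})$.
\end{lemma}
\begin{proof}
The first statement follows from Jensen's inequality and Parseval's identity, as the $\binom\nu k$ sets $B$ play symmetric roles. For the second, condition on $i_s,i'_s,\pi(i_s),\pi(i'_s)$ for $s\le l$. Each point of the cube is then uniform on a $2l$-coset, so $\|h^\square\|^2$ has conditional mean $O(1)$. Now argue as before with the $\binom{\nu-l}{k-l}$ sets $B\supset[l]$.
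\end{proof}

\subsection{Rounding a tensor}
For $I\subset[2k]$, the \emph{$I$-face} through $p$ is the set of points of $\Omega$ that agree with $p$ outside $I$. A set $E\subset\Omega$ is \emph{thin} if, whenever $I$ consists of the coordinates of $l$ slots, $E$ has density $O(n^{-l})$ in every $I$-face. If $z$ is a bounded integer tensor with thin support, then $P_z$ is sparse.

\begin{lemma}\label{lem:round}
There is $\eta=\eta(k)>0$ such that the following holds. Let $a$ be a tensor with $\|a\|_\infty=O(1)$, and suppose that $|a|\le\eta$ outside a thin set $E_0$ which is invariant under permutations of the slots. Put $\rho=\mathbf{1}_{\rm proper}\tn{\Delta a}$. Then there is an integer tensor $z$ with $\|z\|_\infty=O(1)$ and
\[\dist(a-z,\cD)^2=O(\E[\rho^2]).\]
The support of $z$ is thin, its density is at most a constant times that of $E_0$, and each of its points lies in a face in which $E_0$ has density $\Omega(1)$.
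\end{lemma}
\begin{proof}
Put $\lambda=16^{-k-1}$, $\theta_r=\lambda^{r+1}$, $\theta=\theta_{2k}$, $\eta=(\theta/2)^{1/2}$ and $\gamma=4^{-k}\theta$. Call an $I$-face \emph{heavy} if $E_0$ has density at least $\gamma^{|I|}$ in it. Let $E\supset E_0$ be the union of the heavy faces. If $A_I$ denotes averaging over the coordinates in $I$, then $\mathbf{1}_E\le\sum_I\gamma^{-|I|}A_I\mathbf{1}_{E_0}$. The operators $A_I$ commute, so $E$ is thin. Its density is at most a constant times that of $E_0$. Our tensor $z$ will be supported on $E$.

\begin{claim}\label{claim:closed}
A face in which $E$ has density at least $\theta$ is contained in $E$.
\end{claim}
\begin{proof}[Proof of claim]
Let $\Phi$ be such an $I$-face. For some $J$, at least a $\gamma$-proportion of the points of $\Phi$ lie in heavy $J$-faces. If $I\subset J$, then one of these faces contains $\Phi$. Otherwise, $E_0$ has density at least $\gamma^{|J|+1}\ge\gamma^{|I\cup J|}$ in the $(I\cup J)$-face containing $\Phi$, so that face is heavy.
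\end{proof}

Let $\mathcal{Z}$ be the group of integer tensors supported on $E$. Let $\mathcal{U}\subset\cD$ be the space of tensors that agree on $\Omega^*$ with a sum $\sum_{\alpha\in[2k]}u_\alpha$, where $u_\alpha$ ignores coordinate $\alpha$ and vanishes outside $E$. By averaging, we may take the family $(u_\alpha)$ to be equivariant under permutations of the slots. Then $\sum_\alpha\lfloor u_\alpha\rfloor$ defines an element of $\mathcal{Z}$. So each element of $\mathcal{Z}+\mathcal{U}$ can be written as $z+u$ with $\|u\|_\infty\le2k$. In particular, $\mathcal{Z}+\mathcal{U}$ is closed.

Choose $z$ and $u$ of this form so that $w=a-z-u$ has minimum norm. Then $|w|\le1/2$ on $E$, and $|w|=|a|\le\eta$ outside $E$. Hence $z$ is bounded. On proper boxes we have $\tn{\Delta w}=\rho$.

Let $G=\{p:w(p)^2\ge\theta_0\}$. On a proper box with no corner in $G$ we have $|\Delta w|\le1/4$, and so $|\Delta w|=\rho$. By Lemma \ref{lem:tensor}(iii),
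\[\dist(a-z,\cD)^2\le4\|\Gamma w\|^2\le4\E[\rho^2]+O(\Pr[G]).\]
It remains to show that $\Pr[G]=O(\E[\rho^2])$. For $p\in G$, choose a maximal set $I$ such that $w^2$ has mean at least $\theta_{|I|}$ on the $I$-face $\Phi$ through $p$. Such a set exists, since $I=\emptyset$ has this property.

\begin{claim}\label{claim:face}
If $q$ is uniform in $\Phi$ and $q'$ is uniform in $\Omega$, then $\E[\rho(q,q')^2]\ge\theta/2$.
\end{claim}
\begin{proof}[Proof of claim]
Since $w^2\le\theta/2$ outside $E$ and $w^2\le1/4$ everywhere, $E$ has density at least $\theta$ in $\Phi$. By Claim \ref{claim:closed}, $\Phi\subset E$. As $E$ is thin, $I$ cannot contain both coordinates of a slot. Thus every slot has a coordinate that is fixed on $\Phi$, and so the images of $\Phi\cap\Omega^*$ under the $k!$ permutations of the slots are disjoint.

Put $\Delta_Iw(q,q')=\sum_{J\subset I}(-1)^{|J|}w(q^J)$, and fix $q'$ for the moment. On $\Phi$, this function differs from $w$ by functions that each ignore a coordinate in $I$. Extend these functions by zero outside $\Phi$, and sum them over the permutations of the slots; this gives an element of $\mathcal{U}$. Therefore, by adding an element of $\mathcal{Z}+\mathcal{U}$, we can replace $|w|$ by $\tn{\Delta_Iw(\cdot,q')}$ on $\Phi\cap\Omega^*$ and its images, changing nothing else. The minimality of $w$ now gives
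\[\E\,\tn{\Delta_Iw(q,q')}^2\ge\E[w(q)^2]\ge\theta_{|I|}.\]

The difference $\Delta w-\Delta_Iw$ is a sum of at most $4^k$ terms $\pm w(q^J)$ with $J\not\subset I$. Here $q^J$ is uniform in the $(I\cup J)$-face through $p$, so the maximality of $I$ gives $\E[w(q^J)^2]<\lambda\theta_{|I|}$. Hence the difference has $L^2$ norm at most $\frac14\theta_{|I|}^{1/2}$, and $\E\tn{\Delta w(q,q')}^2\ge\frac9{16}\theta$. Finally, $p\in\Omega^*$, so the box $(q,q')$ is improper with probability $O(1/n)$.
\end{proof}

For each $I$, distinct $I$-faces are disjoint. By Claim \ref{claim:face}, the chosen $I$-faces therefore have total density at most $2\E[\rho^2]/\theta$. The chosen faces cover $G$, so summing over $I$ completes the proof.
\end{proof}

\subsection{Removing the top degree}
\begin{proposition}\label{prop:step}
Let $h$ be tame, and suppose that
\[\dist(h,U_k)^2\le\delta\qquad\text{and}\qquad\E\sum_{|B|=k}\tn{2^k\hat h(B)}^2\le\delta.\]
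Then there is a sparse integer polynomial $P$, all of whose monomials have size $k$, such that:
\begin{enumerate}
\item[(i)] $\dist(h-P,U_{k-1})^2=O(\delta)$;
\item[(ii)] $\wt(P)=O(\E W_k(h))$;
\item[(iii)] if $h\in U_k$, then $\Pr_{p'}[\partial h(p,p')\ne0]=\Omega(1)$ for each monomial $M(p)$ of $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $h=h_k+r$, and choose a tensor $a_0$ with $h_k\in P_{a_0}+U_{k-1}$. Then $\bar\partial h=\Gamma a_0+\bar\partial r$. By Lemma \ref{lem:deriv}, $\bar\partial h$ is bounded. By Lemma \ref{lem:tensor}(ii), there is a bounded tensor $a$ with $a+Ra=\bar\partial h$, and $\|a-\bar\partial h\|_\infty=O(1/n)$. Moreover, $\Gamma(a-a_0)\equiv\bar\partial r\pmod\cD$. Lemmas \ref{lem:tensor}(iii) and \ref{lem:deriv} give
\begin{equation}\label{eq:a}
\dist(a-a_0,\cD)^2=O(n^{-k})\|r\|^2=O(n^{-k}\delta).
\end{equation}

On the box determined by $B$, we have $\Delta a_0=2^k(\hat h(B)-\hat r(B))$. Averaging over $B$ and using both hypotheses, we get $\E[\mathbf{1}_{\rm proper}\tn{\Delta a_0}^2]=O(n^{-k}\delta)$. By \eqref{eq:a}, the same bound holds for $a$.

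Let $E_0=\{|\bar\partial h|>\eta/2\}$, so that $|a|\le\eta$ outside $E_0$. By Lemma \ref{lem:deriv} and Markov's inequality, $E_0$ is thin and has density $O(n^{-k}\E W_k(h))$. Let $z$ be given by Lemma \ref{lem:round}, and put $P=P_z$. Then $P$ is sparse and satisfies (ii). Also $\dist(a_0-z,\cD)^2=O(n^{-k}\delta)$, so (i) follows from Lemma \ref{lem:tensor}(i).

For (iii), we have $r=0$, so $\partial h=\Delta a$ on proper boxes. Since $\partial h$ is bounded, each $q\in E_0$ satisfies $\Pr_{q'}[\Delta a(q,q')\ne0]=\Omega(1)$. If $z(p)\neq0$, then $p$ lies in an $I$-face $\Phi$ in which $E_0$ has density $\Omega(1)$. So $\Delta a(q,q')\ne0$ with probability $\Omega(1)$ for uniform $q\in\Phi$ and $q'\in\Omega$. But
\[\Delta a(q,q')=\sum_{J\subset I}(-1)^{|J|}\Delta a(p,q'_J),\]
where $q'_J$ is $q'$ with its coordinates in $J$ taken from $q$. Each $q'_J$ is uniform in $\Omega$. Hence $\Pr_{p'}[\Delta a(p,p')\ne0]=\Omega(1)$, and only an $O(1/n)$-proportion of these boxes are improper.
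\end{proof}

The case $\delta=0$ gives the following lemma, which plays the role of the `reverse union bound' of \cite{DFH}.

\begin{lemma}\label{lem:normal}
Every tame integer-valued function $h\in U_k$ is given by a sparse integer polynomial of degree at most $k$ and weight $O(\Pr[h\ne0])$, whose monomials of size $k$ satisfy Proposition \ref{prop:step}(iii).
\end{lemma}
We call such a polynomial a \emph{normal form} of $h$ in degree $k$.
\begin{proof}
The numbers $2^k\hat h(B)$ with $|B|=k$ are integers, so Proposition \ref{prop:step} gives $P$ with $h-P\in U_{k-1}$. Let $Y=W_k(h)$. The coefficient $\hat h(B)$ is determined by the box of $B$, and given that box, $\|h^\square\|^2$ has mean $O(1)$. Therefore
\[\E[Y^2]\le\sum_{|B|=k}\E\big[\hat h(B)^2\|h^\square\|^2\big]=O(\E Y).\]
By Cauchy--Schwarz, $\E Y=O(\Pr[Y>0])$. A non-zero function of degree at most $k$ on the cube is non-zero on at least a $2^{-k}$-proportion of it, so $\Pr[Y>0]\le2^k\Pr[h\neq0]$. Thus $\wt(P)=O(\Pr[h\ne0])$. Now $h-P$ is tame and integer-valued, and it is non-zero with probability $O(\Pr[h\ne0])$. We finish by induction on $k$.
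\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\epsilon=\E[(f-f_t)^2]$. On each cube, Theorem \ref{thm:KS} gives a Boolean function $F$ of degree at most $t$, and $\E\|f^\square-F\|^2=O(\epsilon)$. For $k=t,t-1,\dots,-1$, we construct a sparse integer polynomial $g$, of degree at most $t$ and weight $O(\E[f])$, such that $h=f-g$ satisfies $\dist(h,U_k)^2=O(\epsilon)$. For $k=t$ we take $g=0$, and the case $k=-1$ is the first assertion of the theorem.

Suppose we have $g$ for some $k\ge0$. Then $h$ is tame, and $\|h\|^2=O(\E[f])$ by Lemma \ref{lem:sparse}. The function $Q=F-g^\square$ is integer-valued and has degree at most $t$, and $\E\|Q-h^\square\|^2=O(\epsilon)$. Hence the expected Fourier weight of $Q$ above level $k$ is $O(\epsilon)$.

For $|B|=k$, the alternating sum of $Q$ in the directions of $B$ is an integer-valued function of the other coordinates. It has mean $2^k\hat Q(B)$ and variance $4^k\sum_{B'\supsetneq B}\hat Q(B')^2$. An integer-valued random variable with mean $\mu$ has variance at least $\tn{\mu}^2$. Therefore
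\[\E\sum_{|B|=k}\tn{2^k\hat Q(B)}^2\le4^k2^t\,\E\sum_{|B'|>k}\hat Q(B')^2=O(\epsilon).\]
By Parseval's identity, the same bound holds with $\hat h$ in place of $\hat Q$. Proposition \ref{prop:step} now gives $P$ with $\wt(P)=O(\|h\|^2)=O(\E[f])$, and $g+P$ is the required polynomial for $k-1$.

For the converse, we may assume that $n$ is large in terms of $t$ and $K$, since otherwise $g$ is bounded. Lemmas \ref{lem:normal} and \ref{lem:sparse}(iii), applied to $g(g-1)\in U_{2t}$, give $\E|g(g-1)|=O(\Pr[f\ne g])$. Since $g$ is integer-valued, $(f-g)^2\le2\cdot\mathbf{1}_{f\ne g}+2|g(g-1)|$. Taking expectations completes the proof.
\end{proof}

\section{Applications}
\subsection{Unions of $t$-cosets}
\begin{proof}[Proof of Theorem \ref{thm:cosets}]
Since $\round(c)\le2c$, the theorem is trivial unless $\epsilon$ is smaller than a constant of our choice. So we may assume that $\beta=(\epsilon+1/n)^{1/2}$ is small. Let $g=\sum a_Mx_M$ be given by Theorem \ref{thm:main}. Its weight is $O(n^{1-t})$. Hence it has $O(n)$ monomials of size $t$, $O(1)$ of size $t-1$, and no smaller ones.

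For $|S|=t-1$, let $g_S=a_S+\sum_\xi a_{S\cup\{\xi\}}x_\xi$, a linear polynomial on $T_S$. Call $S$ \emph{heavy} if $a_S\ne0$ or if $g_S$ has at least $n/(10t)$ monomials. There are $O(1)$ heavy matchings. On $T_S$, the polynomial $g-g_S$ is sparse and has weight $O(1/n)$, so $\E[(f-g_S)^2\mid T_S]=O(\beta^2)$. By Theorem \ref{thm:F}, $f$ is $O(\beta)$-close on $T_S$ to a dictatorship $\sum_{\xi\in D_S}x_\xi$. Two distinct $(t-1)$-cosets share at most $(n-t)!$ permutations, so
\[\sum_{S\text{ heavy}}|D_S|\le c+O(\beta n)\le n/2+O(\beta n).\]
By Lemma \ref{lem:normal}, the function $g_S$ is also given on $T_S$ by a polynomial $g'_S$, which is the sum of this dictatorship and a sparse linear integer polynomial of weight $O(\beta)$. The latter has no constant term, and has $O(\beta n)$ monomials.

Add $\sum_{S\text{ heavy}}x_S(g'_S-g_S)$ to $g$, and continue to write $g=\sum a_Mx_M$. This does not change $g$ as a function. It now has $O(n)$ monomials, all of size $t$, with bounded coefficients. Only $O(1)$ matchings of size $t$ contain two heavy matchings, and only $O(1)$ contain both a given $S$ and a different, heavy, one. So a heavy $S$ lies in at most $|D_S|+O(\beta n)$ monomials, and any other $S$ lies in at most $n/(10t)+O(1)$.

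Fix a monomial $M$. At most $(3/5+O(\beta))n$ other monomials share $t-1$ cells with $M$, and each of these has probability at most $1/(n-t)$ on $T_M$. The remaining ones have total probability $O(1/n)$ on $T_M$. Hence at least a quarter of the permutations in $T_M$ contain no other monomial. If $a_M\ne1$, then $g\ne f$ at all of these permutations. It follows that only $O(\epsilon c)$ monomials have $a_M\neq1$.

Let $\cC$ be the union of the cosets $T_M$ over all monomials $M$, and let $b$ be their number. If $f(\pi)=g(\pi)$ and $\pi$ contains no monomial with $a_M\ne1$, then $f(\pi)=\mathbf{1}_\cC(\pi)$. Thus $|\cA\triangle\cC|=O(\epsilon)|\cA|$. As $|\E[f]-\E[g]|\le\E[(f-g)^2]$, we also have $b=(n)_t\E[g]+O(\epsilon c)=c+O(\epsilon c)$. Finally, $|c-\round(c)|\le|c-b|$, so we can add or delete $O(\epsilon c)$ cosets to make their number $\round(c)$.
\end{proof}

\begin{remark}\label{rem:range}
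For $t\ge2$, the theorem fails for some $c=(2+o(1))n$, even with $\epsilon=0$. We adapt an example of Filmus, described in \cite{EFF1}. Put $y_i=x_{(i,i)}$ and
\[f=(y_2+y_3-y_1y_2-y_2y_3-y_3y_4+y_1y_4)\,y_5\cdots y_{t+2}\in U_t.\]
The bracket is $0$ if $y_1,\dots,y_4$ is monotone, and $1$ otherwise. Take $\pi$ in the support of $f$ with $y_1y_2y_3y_4=0100$ and $\pi(1),\pi^{-1}(1)\notin\{3,4\}$. A coset through $\pi$ inside the support must prescribe $t-1$ diagonal cells, and two further cells to exclude the patterns $1100$ and $0111$. So the support is not a union of $t$-cosets.
\end{remark}

\subsection{Decision trees}
As in the classical bound on decision tree depth in terms of degree (see \cite{Mid}), we look for a few lines that meet the monomials of top degree. The Ramsey argument that finds them follows \cite{DFH}.

Call $\pi$ \emph{generic} for a matching $M$ if it maps no row of $M$ to a column of $M$. This has probability $1-O(1/n)$. The transpositions $(i\ \pi^{-1}(j))$, for $(i,j)\in M$, are then disjoint. For $B\subset M$, let
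\[\pi^B=\pi\prod_{(i,j)\in B}(i\ \pi^{-1}(j))\in T_B.\]
For generic $\pi$, we say that $h$ \emph{moves} at $(\pi,M)$ if $h(\pi^B)\ne h(\pi)$ for some $B\subset M$. We say that $h$ is \emph{visible} at $(\pi,M)$ if $h(\pi^B)\ne0$ for some $B\subset M$.

\begin{lemma}\label{lem:visible}
Let $h\in U_d$ be tame and integer-valued. Let $\cS$ be a list of matchings of size $O(1)$ such that $\sum_{M\in\cS}n^{-|M\setminus N|}=O(1)$ whenever $|N|\le d$. Then
\[\sum_{M\in\cS}n^{-|M|}\Pr_\pi[h\text{ is visible at }(\pi,M)]=O(\Pr[h\ne0]).\]
\end{lemma}
\begin{proof}
If $h(\pi^B)\ne0$, then $\pi^B$ contains a monomial $N$ of a normal form of $h$. The map $\pi\mapsto\pi^B$ is at most $n^{|B|}$-to-one, so this has probability $O(n^{-|N\setminus B|})\le O(n^{-|N\setminus M|})$. Now use $|M|+|N\setminus M|=|N|+|M\setminus N|$, and sum over $B$, $M$ and $N$ in turn.
\end{proof}

\begin{lemma}\label{lem:hit}
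Let $A\subset\mathbb{Z}$ be a fixed finite set. Fix $m\ge1$ such that no real polynomial $\phi$ of degree at most $t$ has $\phi(0)\ne\phi(1)$ and $\phi(0),\dots,\phi(m)\in A$. Let $g$ be a sparse integer polynomial of degree at most $t$, and let $g'$ be a normal form in degree $k$, where $1\le k\le t$. Then there is a set of $O(1)$ lines such that the monomials of $g'$ of size $k$ avoiding these lines have total weight
\[O\big(\Pr[g\notin A]^{1/m}+\Pr[g\ne g']\big).\]
\end{lemma}
\begin{proof}
Let $M=M(p)$ be a monomial of $g'$ of size $k$. For a random generic $\pi$, the point $p'$ with slots $(\pi^{-1}(j_s),\pi(i_s))$ completes $p$ to a uniform proper box, and $\sum_{B\subset M}(-1)^{|B|}g'(\pi^B)=\pm\partial g'(p,p')$. So $g'$ moves at $(\pi,M)$ with probability at least $2\beta$, for a constant $\beta>0$. By Lemma \ref{lem:visible}, those $M$ at which $g-g'$ is visible with probability more than $\beta$ have total weight $O(\Pr[g\neq g'])$. Let $\cS$ consist of the other monomials of size $k$. For each $M\in\cS$, the function $g$ moves at $(\pi,M)$ with probability at least $\beta$.

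By Ramsey's theorem, there is $N_0\ge m$ such that, whenever the subsets of $[N_0]$ of size at most $m$ are coloured by $A$, there is an $m$-set inside which the colour depends only on the size. Let $N=\lceil2N_0/\beta\rceil$. Let $\delta n^k$ be the least number of members of $\cS$ that avoid a set of at most $2kN$ lines. It suffices to show that $\delta^m=O(\Pr[g\notin A])$, and we may assume $\delta>0$.

Choose $M_1,\dots,M_N\in\cS$ in turn, each uniformly among those avoiding the lines of its predecessors. Choose $\pi$ independently. With probability at least $\beta/2-O(1/n)$, the permutation $\pi$ is generic for $\bigcup M_s$, and $g$ moves at $(\pi,M_s)$ for at least $N_0$ indices $s$. Suppose this happens. For these indices, pick $B_s\subset M_s$ with $g(\pi^{B_s})\neq g(\pi)$, and for a set $Y$ of them put $G(Y)=g(\pi^{\bigcup_{s\in Y}B_s})$. Then $G$ is a function of degree at most $t$ on a cube.

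If $G(Y)\in A$ whenever $|Y|\le m$, then $G$ is symmetric on the subsets of some $m$-set. There it equals $\phi(|Y|)$ with $\deg\phi\le t$ and $\phi(0)\ne\phi(1)$, contrary to the choice of $m$. So $h=\prod_{\alpha\in A}(g-\alpha)$ is visible at $(\pi,\bigcup_{s\in Y}M_s)$ for some $m$-set $Y\subset[N]$.

For fixed $Y$, each value of $(M_s)_{s\in Y}$ has probability at most $(\delta n^k)^{-m}$. The unions of $m$-tuples from $\cS$ with disjoint lines satisfy the hypothesis of Lemma \ref{lem:visible}, by Lemma \ref{lem:sparse}(i). Hence $\beta/4\le O(\delta^{-m}\Pr[g\notin A])$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $m=m(t)$. For bounded $n$ there is nothing to prove. We show by induction on $k\le t$ that if $g$ and $g'$ are sparse integer polynomials of degrees at most $t$ and $k$, then $g$ is close to a decision tree of bounded depth, with error
\[O\big(\Pr[g\notin\{0,1\}]^{1/m}+\Pr[g\ne g']\big).\]
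For $k=0$, use the constant $g'$. For $k\ge1$, put $g'$ in normal form and apply Lemma \ref{lem:hit} with $A=\{0,1\}$. Delete from $g'$ the monomials of size $k$ that avoid the resulting lines. This keeps $\Pr[g\neq g']$ within the displayed bound. Now query those lines. On each resulting coset, $g$ and $g'$ restrict to sparse polynomials, and $g'$ has degree at most $k-1$. Apply the induction hypothesis on each coset and average, using the concavity of $x^{1/m}$.

Taking $g'=g$ from Theorem \ref{thm:main}, and replacing any non-Boolean labels by $0$, gives the upper bound.

For sharpness we adapt the example in \cite{DFH}. Choose $\phi$ of degree at most $t$ with $\phi(0)\ne\phi(1)$ and $\phi(0),\dots,\phi(m-1)\in\{0,1\}$. Fix a small $\lambda>0$, and let $Z$ be the number of fixed points of $\pi$ in $[\lfloor\lambda n\rfloor]$. Let $f=\phi(Z)$ if $Z<m$, and $f=0$ otherwise. As $n\to\infty$, the moments of $Z$ tend to those of a Poisson variable of mean $\lambda$. Hence $\E[(f-f_t)^2]\le\E[(f-\phi(Z))^2]=O(\lambda^m)$ for large $n$. A tree of bounded depth finds a fixed point with probability $O(1/n)$. At every leaf where it has found none, $Z$ has the same limiting distribution as before. So the tree errs with probability at least $\lambda e^{-\lambda}-o(1)$.
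\end{proof}

\subsection{Genuine stability}
We now prove Theorem \ref{thm:genuine}(a). We first approximate $f$ by a sum of boundedly many trees of depth $t$. We then express this sum as a function of boundedly many nearly independent variables, and repair it using Theorem \ref{thm:AT}.

\begin{lemma}\label{lem:sum}
Fix $k,b\ge0$. There is $\kappa>0$ such that the following holds. If $g$ is a sparse integer polynomial of degree at most $k$, and $\zeta=\Pr[|g|>b]+1/n$, then $g$ is $O(\zeta^\kappa)$-close to a sum of $O(1)$ decision trees of depth at most $k$ with bounded integer labels.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $g$ in normal form. Apply Lemma \ref{lem:hit} with $g'=g$, $t=k$, $A=[-b,b]\cap\mathbb{Z}$ and $m=k|A|$. We obtain $O(1)$ lines such that the monomials of size $k$ avoiding them have weight $O(\zeta^{1/m})$.

Let $\ell$ be one of these lines; by symmetry, say it is row $i$. For $\xi\in\ell$, let $g^\xi$ be the sparse polynomial obtained by setting $x_\xi=1$ and the other variables of $\ell$ to $0$. Its monomials of size $k$ are those of $g$ that avoid $\ell$. Choose $\pi$ and $\xi=(i,j)$ uniformly and independently, and put $r=\pi^{-1}(j)$ and $\pi'=\pi\,(i\ r)$. Then $g^\xi(\pi)=g(\pi')$, unless row $r$ meets a monomial of $g$ contained in $\pi$ or in $\pi'$. The row $r$ is uniform, independent of $\pi$, and also independent of $\pi'$. So the exception has probability $O(1/n)$. As $\pi'$ is uniform, we can fix $\xi$ with $\Pr[|g^\xi|>b]=O(\zeta)$.

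The difference $h=g-g^\xi$ satisfies $\Pr[|h|>2b]=O(\zeta)$, and all its monomials of size $k$ meet $\ell$. Once $\ell$ has been queried, $h$ is therefore sparse of degree at most $k-1$. By induction on each of the $n$ cosets, and concavity, $h$ has an approximation of the required form.

Replace $g$ by $g^\xi$ and repeat with the next line. At the end, the remaining monomials of size $k$ have weight $O(\zeta^{1/m})$. Delete them and apply the induction hypothesis once more.
\end{proof}

\begin{lemma}\label{lem:removal}
Fix a finite set $V$, a family $\mathcal{Q}$ of its subsets, $b\in\mathbb{N}$ and $\delta>0$. There is $\eta>0$ such that the following holds for large $n$. Let $F(y)=\sum_{Q\in\mathcal{Q}}F_Q(y_Q)$ be a function on $[n]^V$, where each $F_Q$ takes integer values in $[-b,b]$. If $\Pr[F\notin\{0,1\}]\le3\eta$, then $F$ is $\delta$-close to a Boolean function of the form $\sum_{Q\in\mathcal{Q}}F'_Q(y_Q)$.
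\end{lemma}
\begin{proof}
Order $V$, and take $V\times[n]$ as a vertex set. Colour each $j$-tuple of distinct vertices by the list of the values that the functions $F_Q$ with $|Q|=j$ take on its second components. Consider the following hereditary property: for every injection of $V$ into the vertex set, the sum over $Q\in\mathcal{Q}$ of the $Q$-entry of the colour of the image of $Q$ lies in $\{0,1\}$.

A random injection violates this with probability at most $3\eta+o(1)$. For small $\eta$, Theorem \ref{thm:AT} therefore lets us enforce the property by recolouring an arbitrarily small proportion of the tuples of each length. Let $F'_Q(y_Q)$ be the $Q$-entry of the new colour of $((v,y_v))_{v\in Q}$. These tuples form at least a $|V|^{-|Q|}$-proportion of all $|Q|$-tuples, so $F'_Q$ is as close to $F_Q$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genuine}(a)]
Suppose not. Then for some $\delta>0$ there is a sequence of Boolean functions $f$ with $\dist(f,U_t)\to0$, none of which is $2\delta$-close to a Boolean function in $U_t$. Necessarily $n\to\infty$. By Theorem \ref{thm:main} and Lemma \ref{lem:sum}, $f$ is $o(1)$-close to a sum $G$ of $r$ trees of depth at most $t$, with integer labels in $[-b,b]$, where $r$ and $b$ are fixed. We may assume that no tree queries a line met by one of its earlier answers. It suffices to show that, along a subsequence, $G$ is $\delta$-close to a Boolean function in $U_t$.

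\emph{Popularity.} For a matching $S$ and a line $\ell$, let $\pop(S,\ell)$ be the probability, given $T_S$, that some tree queries $\ell$. Then $\sum_\ell\pop(S,\ell)\le rt$. Consider a tree, a step $j\le t$, and a set of earlier steps. These define a random variable $\pop(S,\ell)$, where $\ell$ is the $j$th line that the tree queries on input $\pi$, and $S$ is the set of answers at the chosen steps. (Its value is $1$ if the tree has already stopped.) Call these $O(1)$ random variables the \emph{scores}. Pass to a subsequence along which each score converges in distribution, and let $\mu$ be the sum of the limit laws. Note that $\mu((0,x])\to0$ as $x\to0$.

\emph{Variables.} For $L\ge1$, define a set $V(L)$ recursively. Its elements, called \emph{variables}, are the pairs $(P,j)$, where $1\le j\le L$ is an integer and $P$ is a closed set of fewer than $t$ variables. Here a set is \emph{closed} if it includes $P$ whenever it contains $(P,j)$. If $(P',j')\in P$ then $|P'|<|P|$, so $V(L)$ is finite. We list its elements in increasing order of $|P|$.

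Choose constants in the following order. Take $\rho\in(0,1)$ with $\mu((0,\rho])<\delta/4$, and let $V_0=V(rt/\rho)$. Take $\eta\le\min(\delta/4,1)$ from Lemma \ref{lem:removal}, applied to $V_0$, its closed subsets of size at most $t$, the bound $rb$, and the error $\delta/4$. Take $\theta\in(0,\rho)$ with $\mu((0,\theta])<\eta$. Finally, let $V=V(rt/\theta)$ and $\theta'=\eta\theta/(2|V|^2)$. For large $n$,
\begin{equation}\label{eq:gap}
\Pr[\text{some score is in }[\theta',\theta]]\le\eta,\qquad\Pr[\text{some score is in }[\theta',\rho]]\le\delta/4.
\end{equation}

Given $y\in[n]^V$, we go through the variables in order. We declare $v=(P,j)$ to be \emph{live} if the following hold.
\begin{enumerate}
\item[(1)] All members of $P$ are live, and their cells form a matching $S_P$ of size $|P|$.
\item[(2)] The line $\ell_v$ that comes $j$th in decreasing order of $\pop(S_P,\cdot)$ avoids $S_P$, and $\pop(S_P,\ell_v)\ge\theta$. (Ties are broken by a fixed rule.)
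\item[(3)] $\pop(S_{P'},\ell_v)<\theta'$ for every closed $P'\subsetneq P$.
\end{enumerate}
The \emph{cell} of a live variable $v$ is the cell in position $y_v$ of $\ell_v$. Whether $v$ is live, and if so its line $\ell_v$, depend only on $y_P$.

Given $\pi\in S_n$ and $y^\circ\in[n]^V$, define $X\in[n]^V$ recursively. If $v$ is live, let $X_v$ be the position of the cell of $\pi$ in $\ell_v$. Otherwise let $X_v=y^\circ_v$.

\begin{claim}\label{claim:uniform}
If $\pi$ and $y^\circ$ are uniform and independent, then $X$ is within total variation distance $\eta$ of uniform.
\end{claim}
\begin{proof}[Proof of claim]
Call $y$ \emph{clean} if the cells of distinct live variables share no line. If $y$ is clean and has $s$ live variables, then $\Pr[X=y]=n^{s-|V|}/(n)_s\ge n^{-|V|}$. So it suffices to show that a uniform $y$ is clean with probability at least $1-\eta$.

Consider distinct variables $u=(P,j)$ and $v=(P',j')$, and the event that both are live and their cells share a line. Call the line through the cell of $u$ other than $\ell_u$ its \emph{cross-line}. If $u\notin P'$, then $\ell_u$ and the cell of $v$ do not depend on $y_u$, so the cross-line of $u$ contains the cell of $v$ with probability at most $1/n$. The same holds with $u$ and $v$ exchanged. If $u\in P'$, then $\ell_v$ avoids the cell of $u$ by (2), and vice versa.

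It remains to consider $\ell_u=\ell_v$. This forces $P\neq P'$, so by symmetry we may assume that $P''=P\cap P'$ is a proper subset of $P'$. Condition on $y_P$, which fixes $\ell=\ell_u$ and $S_{P''}$. We need $\pop(S_{P''},\ell)<\theta'$ and $\pop(S_{P'},\ell)\ge\theta$. Distinct values of $y_{P'\setminus P}$ satisfying (1) give disjoint cosets $T_{S_{P'}}\subset T_{S_{P''}}$, as one sees from the first variable at which they differ. Each of these cosets has relative measure at least $n^{-|P'\setminus P|}$. By Markov's inequality, the conditional probability is at most $\theta'/\theta$.

Altogether, $y$ fails to be clean with probability at most $|V|^2(2/n+\theta'/\theta)\le\eta$.
\end{proof}

\emph{Simulation.} We run each tree on $y\in[n]^V$ as follows. We maintain a closed set $Q$ of live variables, initially empty, whose cells are the answers so far. When the tree queries $\ell$, we take the first live variable $v=(P,j)$ with $P\subset Q$ and $\ell_v=\ell$, answer with its cell, and add it to $Q$. If there is no such variable, or if its cell shares a line with an earlier answer, we abort with output $0$. Let $F(y)$ be the sum of the $r$ outputs. Whether a run ends with a given set $Q$, and its output if it does, depend only on $y_Q$. Thus $F$ is a sum of functions of $y_Q$, over closed sets $Q$ of size at most $t$.

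Take $y=X$, so that all answers are correct for $\pi$, and suppose that no score lies in $[\theta',\theta]$. At each query $\ell$ we have $\pop(S_Q,\ell)=1$. So there is a minimal closed $P\subset Q$ with $\pop(S_P,\ell)\ge\theta$. The rank $j$ of $\ell$ for $S_P$ is at most $rt/\theta$, and $(P,j)$ satisfies (3) by minimality and our assumption on the scores. Hence no run aborts, and $F(X)=G(\pi)$. If no score lies in $[\theta',\rho]$, then in addition every variable used has $j\le rt/\rho$, so all of them lie in $V_0$.

\emph{Repair.} By \eqref{eq:gap} and Claim \ref{claim:uniform}, $\Pr_y[F(y)\notin\{0,1\}]\le2\eta+o(1)\le3\eta$. Fix the coordinates outside $V_0$ so that the resulting function $F^*$ on $[n]^{V_0}$ satisfies the same bound. By the previous paragraph and \eqref{eq:gap}, $F^*(X_{V_0})=G(\pi)$ with probability at least $1-\delta/4$.

Group the terms of $F^*$ according to the closed set $Q\cap V_0$. Each run has only one final set, so each group is an integer-valued function bounded by $rb$. Lemma \ref{lem:removal} now gives a Boolean function $F'=\sum_QF'_Q(y_Q)$ that is $\delta/4$-close to $F^*$, where $Q$ ranges over the closed subsets of $V_0$ of size at most $t$. By Claim \ref{claim:uniform},
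\[\Pr[F'(X_{V_0})\ne G(\pi)]\le\delta/4+\delta/4+\eta\le\delta.\]
Fix $y^\circ$ so that this still holds. For each closed $Q$, the vector $X_Q$ can then be found with at most $|Q|$ queries to $\pi$. Hence $\pi\mapsto F'(X_{V_0})$ is a Boolean function in $U_t$, as required.
\end{proof}

\subsection{Counterexamples to Filmus's conjecture}
\begin{proof}[Proof of Theorem \ref{thm:genuine}(b)]
First let $t=2$. Take $Z$ as in the proof of Theorem \ref{thm:tree}, with $\lambda=\epsilon^{1/2}/2$ and $n$ large. Let $y=\mathbf{1}_{\pi(1)\le n/2}$ and $f=y+(1-y)\mathbf{1}_{Z\ge1}$. Then $\E[f]=1/2+O(\lambda)$. Since $y+(1-y)Z\in U_2$, we have $\E[(f-f_2)^2]\le\E[Z(Z-1)]\le\epsilon$. By \cite{DFLLV}, or by Theorem \ref{thm:tree} with $\epsilon=0$, every Boolean $f'\in U_2$ is a decision tree of bounded depth. We may assume that this tree queries row $1$ first. As before, it errs with probability $\Omega(\lambda)$.

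Now let $t\ge3$ and $N=\lceil1/\epsilon\rceil$. The construction of Behrend \cite{B} and Ruzsa--Szemer\'edi \cite{RS} gives a tripartite graph, with each part a copy of $\mathbb{Z}_N$, in which every edge lies in exactly one triangle, and which has $\gamma N^2$ triangles, where $\exp(-O(\sqrt{\log N}))\le\gamma\le1/100$. Let $n$ be a large multiple of $2N$. For $s=1,2,3$, regard $\pi(s)$ modulo $N$ as a vertex of the $s$th part, and let $e(\pi)$ be the number of edges spanned by these three vertices. Put
\[F=(1-e)\prod_{s=4}^{t+1}(-1)^{\pi(s)}+\mathbf{1}_{e=1},\qquad f=\mathbf{1}_{F>0}.\]
As $e\in U_2$ and $\mathbf{1}_{e=1}\in U_3$, we have $F\in U_t$. Moreover, $F=2f-1$ unless $e=3$, in which case $|F|=2$. Hence $\E[(f-f_t)^2]\le\Pr[e=3]\le\epsilon$. Since $\Pr[e>0]\le3\gamma+o(1)$, we also have $1/3\le\E[f]\le2/3$.

Let $f'\in U_t$ be Boolean, and put $F'=2f'-1$. Choose $\pi$ uniformly subject to $e(\pi)=3$. Then choose distinct rows $r_1,\dots,r_{t+1}>t+1$ uniformly, subject to $\pi(r_s)\not\equiv\pi(s)\pmod2$ for $s\ge4$. Let $\tau_s=(s\ r_s)$. Since $F-F'\in U_t$,
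\[\sum_{B\subset[t+1]}(-1)^{|B|}(F-F')(\pi\tau_B)=0.\]
Over the sets $B$ disjoint from $[3]$, the terms involving $F$ sum to $\pm2^{t-1}$, while those involving $F'$ sum to at most $2^{t-2}$ in absolute value. So $F$ and $F'$ differ at $\pi\tau_B$ for some $B$ that meets $[3]$.

Fix such a set $B$, and consider the law of $\sigma=\pi\tau_B$. It is invariant under permutations of the rows beyond $t+1$, so it is determined by the law of $(\sigma(1),\dots,\sigma(t+1))$. At most two of the first three entries come from the triangle of $\pi$. A pair of vertices lies in at most one triangle, and a vertex lies in at most $N$, so these entries have density $O(1/\gamma)$ with respect to the uniform law. Each remaining entry takes any given value with probability $O(1/n)$, conditionally on all the others. Therefore $\sigma$ has density $O(1/\gamma)$ on $S_n$, and $e(\sigma)=3$ with probability $O(1/N)$. If $F(\sigma)\ne F'(\sigma)$, then $f(\sigma)\ne f'(\sigma)$ or $e(\sigma)=3$. Summing over $B$ gives
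\[1\le O(\Pr[f\ne f']/\gamma)+O(1/N).\]
For small $\epsilon$, it follows that $\Pr[f\ne f']=\Omega(\gamma)$.
\end{proof}

\section{Conclusion and open problems}
Theorems \ref{thm:main}, \ref{thm:cosets} and \ref{thm:tree} have the optimal dependence on $\epsilon$, but we have made no attempt to optimize their dependence on $t$. It would be interesting to know whether the depth in Theorem \ref{thm:tree} can be made polynomial in $t$, as it is when $\epsilon=0$ \cite{DFLLV}.

Our proof of Theorem \ref{thm:genuine}(a) gives no explicit rate. For $t\ge3$, part (b) rules out a polynomial one, and the true rate remains open. For $t=2$, we do not know whether the rate is polynomial. If it is, then without a balance assumption the example in Theorem \ref{thm:tree} shows that the exponent is at most $1/4$.

\begin{thebibliography}{99}
\bibitem{AT} T. Austin and T. Tao, Testability and repair of hereditary hypergraph properties, \emph{Random Structures Algorithms} 36 (2010); arXiv:0801.2179.
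\bibitem{B} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946).
\bibitem{DFLLV} N. Dafni, Y. Filmus, N. Lifshitz, N. Lindzey and M. Vinyals, Complexity measures on the symmetric group and beyond, \emph{Proc. ITCS} 2021; arXiv:2010.07405.
\bibitem{DFH} I. Dinur, Y. Filmus and P. Harsha, Sparse juntas on the biased hypercube, \emph{TheoretiCS} (2024), Article 18; arXiv:1711.09428.
\bibitem{EFF1} D. Ellis, Y. Filmus and E. Friedgut, A quasi-stability result for dictatorships in $S_n$, \emph{Combinatorica} 35 (2015); arXiv:1209.5557.
\bibitem{EFF2} D. Ellis, Y. Filmus and E. Friedgut, A stability result for balanced dictatorships in $S_n$, \emph{Random Structures Algorithms} 46 (2015); arXiv:1210.3989.
\bibitem{EFF3} D. Ellis, Y. Filmus and E. Friedgut, Low-degree Boolean functions on $S_n$, with an application to isoperimetry, \emph{Forum Math. Sigma} 5 (2017); arXiv:1511.08694.
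\bibitem{EFP} D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{EK} S. Evra and T. Kaufman, Bounded degree cosystolic expanders of every dimension, \emph{Proc. STOC} 2016.
\bibitem{F} Y. Filmus, Boolean functions on $S_n$ which are nearly linear, \emph{Discrete Analysis} 2021:25; arXiv:2107.07833.
\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, Boolean functions whose Fourier transform is concentrated on the first two levels, \emph{Adv. in Appl. Math.} 29 (2002).
\bibitem{KKL} T. Kaufman, D. Kazhdan and A. Lubotzky, Isoperimetric inequalities for Ramanujan complexes and topological expanders, \emph{Geom. Funct. Anal.} 26 (2016).
\bibitem{KK} N. Keller and O. Klein, A structure theorem for almost low-degree functions on the slice, \emph{Israel J. Math.} 240 (2020); arXiv:1901.08839.
\bibitem{KS} G. Kindler and S. Safra, Noise-resistant Boolean functions are juntas, manuscript, 2002.
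\bibitem{Mid} G. Midrij\=anis, Exact quantum query complexity for total Boolean functions, preprint, 2004.
\bibitem{RSch} V. R\"odl and M. Schacht, Generalizations of the removal lemma, \emph{Combinatorica} 29 (2009).
\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978).
\end{thebibliography}
\end{document}
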